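\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\renewcommand{\a}{\mathbf a}
\renewcommand{\b}{\mathbf b}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\HOM}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\modu}{\mathsf{mod}}

\begin{document}

\title[Tilting on Geigle-Lenzing weighted projective varieties]
{A Koszul complex approach to tilting on Geigle-Lenzing weighted projective varieties}
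\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner and Oppermann showed that compatible tilting sheaves on the strata of a normal crossings
divisor can be assembled into a tilting module over the associated Geigle-Lenzing order. We give
a short direct proof. It rests on a Koszul complex built from at most two columns of each factor
of the order, from which both rigidity and generation can be read off. Neither recollements nor
Serre duality are needed. We also give a short inductive proof of their cotilting criterion for
grid categories.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The weighted projective lines of Geigle and Lenzing \cite{GL} owe their place in representation
theory to the fact that they carry tilting sheaves. The same is true of their higher dimensional
analogues, the Geigle-Lenzing (GL) projective spaces of \cite{HIMO}. Coherent sheaves on these
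spaces can be regarded as modules over an order, by \cite{CI,RVdB} in dimension one and by
\cite{IL} in general. Lerner and Oppermann \cite{LO} studied orders of the same shape on other
varieties.

\begin{definition}\label{def:order}
Let $L_1,\dots,L_n$ be effective Cartier divisors on a variety $X$ with structure sheaf $\O$,
and let $p_1,\dots,p_n\ge2$ be integers. The corresponding \emph{GL order} is
\[
A=A_1\otimes\dots\otimes A_n,\qquad
A_i=\begin{bmatrix}
\O&\O(-L_i)&\cdots&\O(-L_i)\\
\O&\O&\ddots&\vdots\\
\vdots&\vdots&\ddots&\O(-L_i)\\
\O&\O&\cdots&\O
\end{bmatrix}\subset M_{p_i}(\O).
\]
We write $f_i$ for the first and $e_i$ for the last diagonal matrix unit of $A_i$. For
$I\subseteq\{1,\dots,n\}$ we put $\O_I=\bigotimes_{i\in I}\O_{L_i}$.
\end{definition}

The purpose of this paper is to give a simple proof of their main result, which reads as
follows.\footnote{In the introduction of \cite{LO} the group in (2) is misprinted with the
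subscript $\O_J$. We follow the statement in the body of that paper, and use the numbering of
its arXiv version.}

\begin{theorem}[{\cite[Theorem 6.7]{LO}}; Theorem \ref{thm:order} below]\label{thm:intro}
Let $X$ be smooth and projective over an algebraically closed field, and let $\sum L_i$ have
simple normal crossings. For each $I\subseteq\{1,\dots,n\}$ let $T_I$ be a tilting object of
$\modu\O_I$. Suppose that for $I\cap J=\emptyset$
\begin{enumerate}
\item $T_I\otimes\O_J\otimes\O(-L_j)\to T_I\otimes\O_J$ is injective for all $j\notin I\cup J$;
\item $\Ext^q_{\O_{I\cup J}}(T_I\otimes\O_J,T_{I\cup J})=0$ for all $q>0$.
\end{enumerate}
Then the following is a tilting object of $\modu A$:
\begin{equation}\label{eq:T}
T=\bigoplus_{I\subseteq\{1,\dots,n\}}\Bigl(\bigotimes_{i\notin I}A_if_i\otimes
\bigotimes_{i\in I}\frac{A_i}{\langle e_i\rangle}\otimes T_I\Bigr).
\end{equation}
\end{theorem}

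The proof in \cite{LO} passes from $A$-modules to grids in an abelian category, follows Yoneda
extensions through a commuting system of recollements to obtain a cotilting object, and then
uses Serre duality for $A$ to turn cotilting into tilting. We stay in $\modu A$ and compute
$\Ext_A(T,-)$ by a single application of the tensor-hom adjunction.

The idea is already visible for one divisor $L$ of weight $2$. Here an $A$-module $M$ has two
rows $M_1$ and $M_2$, and
\[
T=\begin{bmatrix}\O\\ \O\end{bmatrix}\otimes T_\emptyset\ \oplus\
\begin{bmatrix}\O_L\\0\end{bmatrix}\otimes T_{\{1\}} .
\]
The first of these columns is the first column of $A$, and the second is the quotient of the two
columns of $A$. So the first summand of $T$ sees $M$ through the sheaf $M_1$, and the second sees
it through the complex $M_1\to M_2$. If $M$ is a summand of $T$, each of these is acyclic or is
one of the given tilting sheaves in degree $0$. This leads to rigidity. If $M$ is any non-zero
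module, one of them has exactly one non-zero term. This leads to generation. Both observations
survive tensor products, and that is how we treat several divisors.

Besides \cite{LO}, the closest earlier work is that of Iyama and Lerner \cite[Section 2]{IL}.
They use a tensor product of two-term complexes of columns to find the global dimension of a GL
order, and they prove generation on $\P^d$ by examining the rows of a module one after another.
We borrow both devices. Chan \cite{C} has reproved the description in \cite{LO} of a set of
generators of the derived category. For root stacks, the geometric counterpart of GL orders,
there are semiorthogonal decompositions indexed by the strata, due to Ishii and Ueda \cite{IU}
and to Bergh, Lunts and Schn\"urer \cite{BLS}. The triangular shape of our computation reflects
these decompositions, but we do not use them.

In Section \ref{sec:setup} we fix notation. Section \ref{sec:one} contains the matrix calculation
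for one weight, and in Section \ref{sec:general} we deduce Theorem \ref{thm:intro}. The remaining
sections are not needed for that proof. In Section \ref{sec:grid} we reprove the abstract
cotilting criterion \cite[Theorem 4.6]{LO}, so that the categorical form of the result is covered
as well. Finally, Section \ref{sec:examples} illustrates the computation on projective spaces.

\section{Setup and Notation}\label{sec:setup}

Throughout, $X$ is a projective variety over a field, $A$ is as in Definition \ref{def:order},
and unadorned tensor products are over $\O$. Of the geometric hypotheses in Theorem
\ref{thm:intro} we need only the following consequence.

\begin{assumption}\label{ass:snc}
At every point $x\in X$, the local equations of those $L_i$ which contain $x$ form a regular
sequence in $\O_{X,x}$.
\end{assumption}

As $\O_{X,x}$ is noetherian and local, any subfamily of these equations is regular in any order.
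Hence the Koszul complex $\bigotimes_{i\in I}[\O(-L_i)\to\O]$ is a resolution of $\O_I$.

For $B=A$ or $B=\O_I$ we denote by $\modu B$ the category of coherent left $B$-modules. We
compute $\Ext_B$ by injective resolutions among all sheaves of $B$-modules. On $\modu B$ this
gives the Yoneda groups, because for $m\gg0$ a given coherent module is a quotient of a finite
sum of copies of $B(-m)$, and $\Ext^q_B(B(-m),N)=H^q(X,N(m))=0$ for given coherent $N$ and
$q>0$. We use the same notion of tilting as \cite{LO}.

\begin{definition}
An object $T$ of an abelian category is \emph{rigid} if $\Ext^q(T,T)=0$ for all $q>0$. It
\emph{generates} (resp.\ \emph{cogenerates}) if for every $M\neq0$ there is a $q\ge0$ with
$\Ext^q(T,M)\ne0$ (resp.\ $\Ext^q(M,T)\ne0$). It is \emph{tilting} (resp.\ \emph{cotilting}) if
it is rigid and generates (resp.\ cogenerates).
\end{definition}

Condition (1) of the theorem enters only through the following standard change of rings.

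\begin{lemma}\label{lem:restrict}
Let $j\notin I$, and let $M\in\modu\O_I$ be such that $M\otimes\O(-L_j)\to M$ is injective. Then
for all $N\in\modu\O_{I\cup\{j\}}$ and all $q$
\[
\Ext^q_{\O_I}(M,N)\simeq\Ext^q_{\O_{I\cup\{j\}}}(M\otimes\O_{L_j},N).
\]
\end{lemma}

\begin{proof}
By Assumption \ref{ass:snc}, $\O_I(-L_j)\to\O_I$ is a flat resolution of $\O_{I\cup\{j\}}$ over
$\O_I$. Thus $M\otimes^{\mathbf L}_{\O_I}\O_{I\cup\{j\}}=M\otimes\O_{L_j}$. The claim is now the
adjunction between derived inverse and direct image \cite[Proposition 3.2.1]{Li}, applied to a
closed immersion.
\end{proof}

\section{The case of one weight}\label{sec:one}

In this section we consider one factor $A_i$, and write $L=L_i$ and $p=p_i$. Let
\[
P_1\supset P_2\supset\dots\supset P_p
\]
be the columns of $A_i$. Thus $P_c$ has $\O(-L)$ in the rows $r<c$ and $\O$ in the rows $r\ge c$.
We define $A_i$-modules $V_c$, together with resolutions $K_c$ ending in degree $0$, by
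\[
V_0=K_0=P_1,\qquad\qquad V_c=P_c/P_p,\quad K_c=[P_p\hookrightarrow P_c]\quad(0<c<p).
\]
Every column of the ideal $\langle e_i\rangle=A_ie_iA_i$ equals $P_p$, and so
\begin{equation}\label{eq:columns}
A_if_i=V_0,\qquad \frac{A_i}{\langle e_i\rangle}=V_1\oplus\dots\oplus V_{p-1}.
\end{equation}

Let $E_{rs}$ denote the matrix units. As a sheaf, an $A_i$-module $M$ is the direct sum of its
\emph{rows} $M_r=E_{rr}M=\HOM_{A_i}(P_r,M)$. We have
\[
\HOM_{A_i}(K_0,M)=M_1,\qquad
\HOM_{A_i}(K_c,M)=[M_c\xrightarrow{E_{pc}}M_p]\quad(0<c<p),
\]
with both complexes starting in degree $0$. Below, the zero complex counts as contractible.

\begin{lemma}\label{lem:one}
Let $0\le c,d<p$.
\begin{enumerate}
\item[(a)] Over $\O$, the module $V_0$ is free. If $c>0$, then $V_c$ is a direct sum of copies of
$\O_L$, and $K_c$ is a direct sum of copies of $[\O(-L)\to\O]$ and a contractible complex.
\item[(b)] The complex $\HOM_{A_i}(K_c,V_d)$ is either contractible or a single sheaf in degree
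$0$, namely $\O$ if $d=0$ and $\O_L$ if $d>0$. It is contractible if $c>0$ and $d=0$.
\item[(c)] If $M$ is a non-zero $A_i$-module, then for some $c$ the complex $\HOM_{A_i}(K_c,M)$
has exactly one non-zero term.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All rows of $V_0$ are $\O$. The inclusion $P_p\hookrightarrow P_c$ is $\O(-L)\to\O$ in the
rows $c\le r<p$, and is the identity in the other rows.

(b) For $d>0$ we have just seen that $V_d$ has $\O_L$ in the rows $d\le r<p$ and zero elsewhere.
So $\HOM_{A_i}(K_c,V_d)$ is given by the table
\[
\begin{array}{c|cc}
 & d=0 & d>0\\ \hline
c=0 & \O & \O_L \text{ if } d=1,\ \ 0\text{ otherwise}\\
c>0 & [\O\xrightarrow{\id}\O] & \O_L \text{ if } d\le c,\ \ 0\text{ otherwise.}
\end{array}
\]

(c) If $M_1\ne0$, take $c=0$. If $M_1=0$ and $M_p\ne0$, take $c=1$. If $M_1=M_p=0$, take any $c$
with $M_c\ne0$.
\end{proof}

\section{Tilting in the general case}\label{sec:general}

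We now write $V^i_c$ and $K^i_c$ for the objects attached to $A_i$. For $\a=(a_1,\dots,a_n)$ with
$0\le a_i<p_i$ let
\[
I_\a=\{i\mid a_i>0\},\qquad V_\a=\bigotimes_{i=1}^nV^i_{a_i},\qquad
K_\a=\bigotimes_{i=1}^nK^i_{a_i}.
\]
By \eqref{eq:columns}, the module \eqref{eq:T} is
\[
T=\bigoplus_\a V_\a\otimes T_{I_\a}.
\]
The terms of $K_\a$ are finite sums of modules $A\varepsilon$, where $\varepsilon$ is a tensor
product of diagonal matrix units, and $\HOM_A(A\varepsilon,M)=\varepsilon M$. Hence
$\HOM_A(K_\a,M)$ is the total complex obtained from $M$ by applying
$\HOM_{A_i}(K^i_{a_i},-)$ for $i=1,\dots,n$ in turn.

\begin{proposition}\label{prop:ext}
Let $M\in\modu A$ and $I=I_\a$. Suppose that $\HOM_A(K_\a,M)$ is exact outside one degree $s$,
and let $H$ be its cohomology in that degree. Then $H\in\modu\O_I$, and for all $N\in\modu\O_I$
and all $q$
\[
\Ext^q_A(V_\a\otimes N,M)\simeq\Ext^{q-s}_{\O_I}(N,H).
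\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:one}(a), as a complex of $\O$-modules $K_\a$ is a direct sum of copies of the
Koszul complex $\bigotimes_{i\in I}[\O(-L_i)\to\O]$ and a contractible complex. So it is a
resolution of $V_\a$, by Assumption \ref{ass:snc}. Moreover $V_\a$ is free over $\O_I$, so the
functor $V_\a\otimes-$ from $\O_I$-modules to $A$-modules is exact, and its right adjoint
$\HOM_A(V_\a,-)$ preserves injectives.

Let $M\to E$ be an injective resolution. Then $C=\HOM_A(V_\a,E)$ is a bounded below complex of
injective $\O_I$-modules, and
\[
\Hom_A(V_\a\otimes N,E)=\Hom_{\O_I}(N,C).
\]
Both of the maps
\[
C\longrightarrow\HOM_A(K_\a,E)\longleftarrow\HOM_A(K_\a,M)
\]
are quasi-isomorphisms, the first since $E$ consists of injectives, and the second since $K_\a$
consists of summands of finite free $A$-modules. Thus the coherent sheaf $H$ is an $\O_I$-module
and $C$ is an injective resolution of $H[-s]$. Taking cohomology of $\Hom_{\O_I}(N,C)$ gives the
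formula.
\end{proof}

\begin{theorem}\label{thm:order}
Under Assumption \ref{ass:snc}, let $T_I\in\modu\O_I$ be tilting objects satisfying conditions
{\rm(1)} and {\rm(2)} of Theorem \ref{thm:intro}. Then $T$ is tilting in $\modu A$.
\end{theorem}

\begin{proof}
Rigidity: Consider two summands $V_\a\otimes T_{I_\a}$ and $V_\b\otimes T_{I_\b}$ of $T$. We have
\[
\HOM_A(K_\a,V_\b\otimes T_{I_\b})\simeq
\Bigl(\bigotimes_{i=1}^n\HOM_{A_i}(K^i_{a_i},V^i_{b_i})\Bigr)\otimes T_{I_\b}.
\]
If one of the factors is contractible, then so is the product, and Proposition \ref{prop:ext}
shows that all $\Ext$-groups from the first summand to the second vanish. Otherwise Lemma
\ref{lem:one}(b) says that $I_\a\subseteq I_\b$, and that the product is
$\O_{I_\b}\otimes T_{I_\b}=T_{I_\b}$ in degree $0$. With $J=I_\b\setminus I_\a$ we then get
\begin{equation}\label{eq:ext}
\Ext^q_A(V_\a\otimes T_{I_\a},V_\b\otimes T_{I_\b})
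\simeq\Ext^q_{\O_{I_\a}}(T_{I_\a},T_{I_\b})
\simeq\Ext^q_{\O_{I_\b}}(T_{I_\a}\otimes\O_J,T_{I_\b}).
\end{equation}
The first isomorphism is Proposition \ref{prop:ext}. The second is Lemma \ref{lem:restrict},
applied once for each element of $J$, as condition (1) allows. The last group vanishes for $q>0$
by condition (2).

Generation: Let $0\ne M\in\modu A$. By Lemma \ref{lem:one}(c) we can choose $a_1$ such that
$\HOM_{A_1}(K^1_{a_1},M)$ has exactly one non-zero term. This term is a module over
$A_2\otimes\dots\otimes A_n$, so we can go on to choose $a_2,\dots,a_n$ in the same way. Then
$\HOM_A(K_\a,M)$ has exactly one non-zero term $H$, say in degree $s$. By Proposition
\ref{prop:ext} we have $H\in\modu\O_{I_\a}$ and
\[
\Ext^{q+s}_A(V_\a\otimes T_{I_\a},M)\simeq\Ext^q_{\O_{I_\a}}(T_{I_\a},H).
\]
This is non-zero for some $q$, because $T_{I_\a}$ generates.
\end{proof}

\begin{remark}\label{rem:squid}
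The proof uses nothing about $V_c$ and $K_c$ beyond Lemma \ref{lem:one}. That lemma remains true
if for $0<c<p$ we take instead $V_c=P_1/P_{c+1}$ and $K_c=[P_{c+1}\hookrightarrow P_1]$. Indeed,
the inclusion is now $\O(-L)\to\O$ in the rows $r\le c$ and the identity elsewhere, and
$\HOM_{A_i}(K_c,M)=[M_1\to M_{c+1}]$. For $M=V_d$ this complex is $\O_L$ if $0<d\le c$ and is
contractible otherwise. For (c), let $M_{c+1}$ be the first non-zero row. So the theorem also
holds with $A_i/\langle e_i\rangle$ replaced by $\bigoplus_{0<c<p}P_1/P_{c+1}$. This variant,
which differs from \eqref{eq:T} only if some $p_i\ge3$, is the one that corresponds to the grids
of the next section.
\end{remark}

\section{Cotilting in grid categories}\label{sec:grid}

We turn to the abstract setting of \cite{LO}. There may be no injectives here, so $\Ext$ denotes
Yoneda groups; for their long exact sequences see \cite[Chapter XII]{ML}. The argument again
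consists of one adjunction formula, followed this time by the observation that the hypotheses
are preserved when one weight is inserted.

Let $\A$ be an abelian category with exact endofunctors $F_1,\dots,F_n$ and natural
transformations $\eta_i\colon F_i\to\id$. We assume that they commute, meaning that
$F_iF_j=F_jF_i$ and $F_i\eta_j=\eta_jF_i$.\footnote{The second identity is implicit in \cite{LO}.
For the grids used there to commute one needs $\eta_i\circ F_i\eta_j=\eta_j\circ F_j\eta_i$, which
is trivial for $i=j$. The right hand side equals $\eta_i\circ\eta_jF_i$ by naturality. So the
identity holds on objects on which $\eta_i$ is a monomorphism, and then on all objects by
Assumption \ref{ass:mono}.}
Let $\A_I$ be the full abelian subcategory on which $\eta_i=0$ for all $i\in I$. Let $M|_J$ be the
quotient of $M$ by the images of the $\eta_j(M)$ with $j\in J$. As in \cite[Assumption 4.3]{LO} we
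require the following.

\begin{assumption}\label{ass:mono}
For $j\notin I$, every object of $\A_I$ is a quotient of some $Y\in\A_I$ for which $\eta_j(Y)$ is
a monomorphism.
\end{assumption}

First consider an abelian category $\B$ with one such pair $(F,\eta)$ and a weight $p$. Write
$\B_\eta$ for the full subcategory on which $\eta=0$. An object of $\B[\eta^{1/p}]$ is a chain
\[
M=(M_0=FM_p\to M_1\to\dots\to M_p)
\]
in which the composite $FM_r\to FM_p\to M_r$ equals $\eta(M_r)$ for $1\le r\le p$. A morphism is a
map of chains $(\varphi_r)$ with $\varphi_0=F\varphi_p$. This category is abelian, and exactness
is checked componentwise. Any further pairs $(F_j,\eta_j)$ act on it componentwise, so the
construction can be iterated. The \emph{grid category} of \cite{LO} is
$\A[\eta_1^{1/p_1}]\cdots[\eta_n^{1/p_n}]$.

For $1\le r\le p$ and $Y\in\B$ let
\[
U_rY=(FY=\dots=FY\xrightarrow{\eta(Y)}Y=\dots=Y),
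\]
with the first $Y$ in position $r$. A map $Y\to M_r$ extends along the arrows of $M$ to a morphism
$U_rY\to M$. Hence any epimorphisms $Y_r\to M_r$ give an epimorphism
\begin{equation}\label{eq:cover}
U_1Y_1\oplus\dots\oplus U_pY_p\longrightarrow M .
\end{equation}
We define exact functors $R_p\colon\B\to\B[\eta^{1/p}]$ and, for $1\le c<p$,
$R_c\colon\B_\eta\to\B[\eta^{1/p}]$ by
\[
R_pN=(FN\xrightarrow{\eta(N)}N=\dots=N),\qquad R_cN=(0\to N=\dots=N\to0\to\dots\to0),
\]
with the last $N$ in position $c$. A morphism $M\to R_cN$ is determined by its component
$M_c\to N$. This component is arbitrary if $c=p$, and for $c<p$ it is subject only to vanishing on
$M_0$. So $R_c$ has the left adjoint
\[
Q_pM=M_p,\qquad Q_cM=\cok(M_0\to M_c)\quad(c<p).
\]
The cokernel lies in $\B_\eta$ because $\eta(M_c)$ factors through $M_0$.

The next statement is close to \cite[Proposition 3.10]{LO}, and the covers \eqref{eq:cover} come
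from the same source. The proof is Grothendieck's argument for effaceable functors \cite{G}.

\begin{proposition}\label{prop:grid}
Suppose that every object of $\B$ is a quotient of one on which $\eta$ is a monomorphism. If
$c=p$, or if $M_0\to M_c$ is a monomorphism, then for all $q$
\[
\Ext^q(M,R_cN)\simeq\Ext^q(Q_cM,N).
\]
Here $N$ and the right hand side are taken in $\B$ if $c=p$, and in $\B_\eta$ if $c<p$.
\end{proposition}

\begin{proof}
Fix $c$ and $N$, write $R=R_c$ and $Q=Q_c$, and call $M$ \emph{good} if it satisfies the
hypothesis. Subobjects of good objects are good. Every object is a quotient of a good one: take
\eqref{eq:cover} with all $\eta(Y_r)$ monomorphisms. By the Snake Lemma, $Q$ preserves short exact
sequences of good objects. For such sequences, then, both $G^q(M)=\Ext^q(QM,N)$ and
$H^q(M)=\Ext^q(M,RN)$ have long exact sequences. Applying $R$ and pulling back along the unit
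$M\to RQM$ gives maps $\theta\colon G^q\to H^q$. They commute with the connecting maps $\partial$
and are bijective for $q=0$.

Let $q>0$ and let $M$ be good. We claim that any class in $G^q(M)$ or $H^q(M)$ is killed by some
epimorphism $M'\to M$ with $M'$ good. A Yoneda extension is killed by its own last map, which
proves this for $H^q$. It also shows that a class in $G^q(M)$ is killed by an epimorphism
$Z\to QM$. Pull back the epimorphism $RZ\to RQM$ along the unit, and cover the result by a good
object $M'$. By adjunction $QM'\to QM$ factors through $Z$, which proves the claim.

Now suppose that $\theta$ is bijective in degree $q-1$. By the claim, a class in $H^q(M)$ has the
form $\partial\theta\zeta=\theta\partial\zeta$ for some $M'$ and some
$\zeta\in G^{q-1}(\ker(M'\to M))$. So $\theta$ is surjective in degree $q$. Likewise a class in
$G^q(M)$ has the form $\partial\zeta$. If $\theta\partial\zeta=0$, then $\theta\zeta$ comes from
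$H^{q-1}(M')$. Hence $\zeta$ comes from $G^{q-1}(M')$, and $\partial\zeta=0$.
\end{proof}

Write $R^i_c$ for the functors belonging to $\eta_i$. In the notation of \cite{LO}, $R^i_{p_i}$ is
$\pi^i_\rho$ and $\bigoplus_{c<p_i}R^i_c$ is $\iota^i\delta$. For $\mathbf c=(c_1,\dots,c_n)$ with
$1\le c_i\le p_i$ let $I(\mathbf c)=\{i\mid c_i<p_i\}$.

\begin{theorem}[{\cite[Theorem 4.6]{LO}}]\label{thm:grid}
Under Assumption \ref{ass:mono}, let $T_I\in\A_I$ be cotilting objects such that for
$I\cap J=\emptyset$
\begin{enumerate}
\item $\eta_j(T_I|_J)$ is a monomorphism for all $j\notin I\cup J$;
\item $\Ext^q_{\A_{I\cup J}}(T_I|_J,T_{I\cup J})=0$ for all $q>0$.
\end{enumerate}
Then $T=\bigoplus_{\mathbf c}R^n_{c_n}\cdots R^1_{c_1}T_{I(\mathbf c)}$ is cotilting in the grid
category.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $p=p_1$, $R_c=R^1_c$ and
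$\A'=\A[\eta_1^{1/p}]$. Let $I$, $J$ and $\{j\}$ denote pairwise disjoint subsets of
$\{2,\dots,n\}$, and put $I^+=I\cup\{1\}$. Then $\A'_I=\A_I[\eta_1^{1/p}]$, and Proposition
\ref{prop:grid} applies to this category. Set
\[
T'_I=R_pT_I\oplus\bigoplus_{c<p}R_cT_{I^+}\in\A'_I .
\]
The data $(\A',T'_I)$, with the remaining $n-1$ weights, give the same grid category and the same
object $T$. So it suffices to check that they satisfy the hypotheses of the theorem.

Monomorphisms: To verify Assumption \ref{ass:mono}, use \eqref{eq:cover} with $Y_r\in\A_I$ such
that $\eta_j(Y_r)$ is a monomorphism. Condition (1) is inherited, since
\[
T'_I|_J=R_p(T_I|_J)\oplus\bigoplus_{d<p}R_d(T_{I^+}|_J).
\]

Rigidity: Let $M$ be the summand of $T'_I|_J$ with index $d\le p$, and let $R_cN$ be the summand
of $T'_{I\cup J}$ with index $c\le p$. The map $M_0\to M_c$ is a monomorphism, because $M_0=0$ for
$d<p$, while for $d=p$ the map is $\eta_1(T_I|_J)$. Hence Proposition \ref{prop:grid} gives
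\[
\Ext^q_{\A'_{I\cup J}}(M,R_cN)\simeq
\begin{cases}
\Ext^q_{\A_{I\cup J}}(T_I|_J,T_{I\cup J})& c=d=p,\\
\Ext^q_{\A_{I^+\cup J}}(T_I|_{J^+},T_{I^+\cup J})& c<d=p,\\
\Ext^q_{\A_{I^+\cup J}}(T_{I^+}|_J,T_{I^+\cup J})& c\le d<p,\\
0& c>d.
\end{cases}
\]
All of these vanish for $q>0$. Thus (2) is inherited, and the case $J=\emptyset$ says that $T'_I$
is rigid.

Cogeneration: Let $0\ne M\in\A'_I$, and let $c$ be the largest index with $M_c\ne0$. Either $c=p$,
or $M_0=FM_p=0$. In both cases Proposition \ref{prop:grid} applies and $Q_cM=M_c$. So for the
summand $R_cN$ of $T'_I$ we have $\Ext^q(M,R_cN)\simeq\Ext^q(M_c,N)$. This is non-zero for some
$q$, as $N$ cogenerates.
\end{proof}

\section{Examples}\label{sec:examples}

For $q=0$ the proof of Theorem \ref{thm:order} also determines the morphisms between the summands
of $T$. We illustrate this on two examples from \cite[Section 7]{LO}.

\subsection{Weighted projective lines}
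Let $L_1,\dots,L_n$ be distinct points of $\P^1$, and take $T_\emptyset=\O\oplus\O(1)$ and
$T_{\{i\}}=\O_{L_i}$. The quiver of the endomorphism algebra of $T$ consists of a Kronecker quiver
with one arm for each point. By \eqref{eq:ext} and the table in Lemma \ref{lem:one}, the $i$-th
arm is attached as follows, where the vertex $c$ is the summand containing $V^i_c$:
\[
\O\rightrightarrows\O(1)\to 1\leftarrow 2\leftarrow\dots\leftarrow p_i-1 .
\]
The variant in Remark \ref{rem:squid} gives instead the quiver of the squid algebra:
\[
\O\rightrightarrows\O(1)\to p_i-1\to\dots\to2\to1 .
\]

\subsection{Weighted projective spaces}
Let $L_1,\dots,L_n$ be hyperplanes in general position in $\P^d$. Take Beilinson's tilting bundles
$T_I=\bigoplus_{m=|I|}^d\O_I(m)$. Condition (1) holds because $T_I\otimes\O_J$ is locally free over
$\O_{I\cup J}$. On a non-empty stratum, the groups in condition (2) are sums of groups
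$H^q(\P^e,\O(t))$ with $e=d-|I\cup J|$ and $t\ge-e$, so they vanish for $q>0$. Thus $T$ is tilting.
By \eqref{eq:ext}, the space of morphisms from $V_\a\otimes\O_{I_\a}(m)$ to
$V_\b\otimes\O_{I_\b}(m')$ is $H^0(\O_{I_\b}(m'-m))$ if $0<b_i\le a_i$ for all $i\in I_\a$ and
$b_i\le1$ for all $i\notin I_\a$. It is zero otherwise.

\end{document}
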